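# Bounds on higher-dimensional operators in the electroweak phase transition with a complex singlet

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions for strong electroweak phase transitions from the dimensionally reduced effective field theory (3D EFT) are sensitive to the truncation of its operator expansion. For the Standard Model with a complex singlet (cxSM), it has been left open whether dimension-six operators improve these predictions or only signal a breakdown of the EFT. We answer this question at one loop, to all orders in fields and derivatives. For every non-negative Higgs profile and every temperature, the dominant top-quark contribution lies between its dimension-four truncation and a slightly smeared form of its complete dimension-six truncation. The dimension-six potential is an improvement for all profiles with $m_t\le1.87\,\pi T$, well beyond the radius of convergence $m_t=\pi T$. We then bound the error of the resummed two-derivative action by an explicit four-derivative integral, with constants independent of $m_t/T$. Including gauge bosons and scalars gives a two-sided bound on the gauge-independent bounce action. For inputs typical of strong transitions, the operators that are not evaluated explicitly can change this action by no more than about 1.5%.

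## 1 Introduction

A first-order electroweak phase transition (FOEWPT) could supply the departure from equilibrium needed for baryogenesis, and it could leave a gravitational-wave (GW) background within reach of LISA. Since the Standard Model (SM) has only a crossover, such a signal would point to new physics. Its interpretation requires predictions with a known theoretical error.

Two perturbative approaches are in common use. The four-dimensional approach keeps the full mass dependence of the thermal loops, but suffers from sizable scale and gauge dependence. The 3D EFT [1] reduces both, at the price of an expansion in masses and momenta over $\pi T$.

Biekötter, Dashko, Löschner and Weiglein [2] compared these approaches in the cxSM and found the 3D EFT to be the more precise one over most of the parameter space. They identified the operator truncation as its main remaining uncertainty. For the strongest transitions, the non-derivative dimension-six operators changed the transition strength $\alpha$ by up to 100% and the GW amplitude by up to an order of magnitude. Derivative operators and higher dimensions were not included, and the authors could not decide whether this shift is an improvement.

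Higher-dimensional operators have been studied along three lines.

- **Fixed-order matching.** Their importance was established in Refs. [3, 4], and the complete dimension-six matching is now automated [5, 6]. Gil and López Miras [7] included them in the nucleation rate of scalar theories. These calculations estimate the truncation error from the last term computed.
- **Resummation.** The one-loop potential is known for arbitrary masses [8], and Ref. [9] extends such calculations to higher loop orders. Gould, Rassouli and Saffin [10] constructed EFTs for strong transitions that resum all powers of the field. The derivative expansion is then justified by power counting.
- **Numerical determinants.** Fermion determinants can be evaluated on individual backgrounds [11, 12].

To our knowledge, none of these works bounds the omitted operators on a bubble background. This is a real gap, because on a bubble the operator series diverges at every temperature (section 4.3).

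In this work we derive such bounds. Theorem 1 fixes the sign of the complete top-quark tower and bounds it by its first term. Theorem 2 gives an explicit error for the two-derivative approximation at any $m_t/T$. Equation (5.5) is the resulting bound on the bounce action. All statements concern one loop of hard modes, the order at which the question of Ref. [2] arises. Quoted numbers are evaluations of closed formulas.

The paper is organized as follows. Section 2 introduces the model, and section 3 defines the operator tower. The bounds are derived in section 4 and applied to the transition in section 5. We conclude in section 6. Appendix A contains the proof of Theorem 2.

## 2 The model: cxSM

We use the conventions of Ref. [2]. For background fields $\phi=(\phi_h,\phi_s)$ of the doublet and the singlet, the tree-level potential is

$$
V_0=\frac{\mu_h^2}{2}\phi_h^2+\frac{\mu_s^2}{4}\phi_s^2+\frac{\lambda_h}{4}\phi_h^4+\frac{\lambda_{hs}}{8}\phi_h^2\phi_s^2+\frac{\lambda_s}{16}\phi_s^4 . \tag{2.1}
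$$

The transition leads from the false vacuum $\phi_f=(0,v_s)$ to $(v_h,0)$. The top-quark and vector-boson masses are

$$
m=\frac{y_t\phi_h}{\sqrt2},\qquad M_{W^1}=M_{W^2}=\frac{g\phi_h}{2},\qquad M_Z=\frac{\sqrt{g^2+g'^2}\,\phi_h}{2}. \tag{2.2}
$$

We write $z=m^2/(\pi T)^2$.

We consider smooth static backgrounds that approach $\phi_f$ exponentially, together with their derivatives, and that have $m(x)\ge0$. The last condition is no restriction for the least-action bounce, since $\phi_h\to|\phi_h|$ leaves its action unchanged. Spherical symmetry is not needed before section 5.2.

## 3 Effective action and the operator tower

Keeping the four-dimensional normalization of the fields, the 3D action is

$$
S[\phi]=\frac1T\int d^3x\Big[\tfrac12(\nabla\phi)^2+V^{[4]}(\phi)-V^{[4]}(\phi_f)\Big]+S_t[\phi]+S_b[\phi]. \tag{3.1}
$$

Here $V^{[4]}$ has the form (2.1) with matched parameters. The terms $S_t$ and $S_b$ contain all one-loop operators of dimension six and higher from the top quark and from the non-zero bosonic Matsubara modes.

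### 3.1 Hard-mode determinants

For a Matsubara frequency $\omega>0$ and a real symmetric mass matrix $W(x)$, define

$$
L[W]=\mathrm{Tr}\log(\omega^2-\nabla^2+W),\qquad
L^{\rm loc}[W]=\int d^3x\,\mathrm{tr}f(W(x)),\qquad
f(w)=-\frac{(\omega^2+w)^{3/2}}{6\pi}. \tag{3.2}
$$

We use dimensional regularization and always subtract the false-vacuum value. Operators of dimension $2N$ appear at order $\omega^{3-2N}$, so the tower is what remains after the terms of order $\omega$ and $1/\omega$ are removed. For the local part this leaves

$$
f_>(w)=f(w)+\frac{\omega^3}{6\pi}+\frac{\omega w}{4\pi}+\frac{w^2}{16\pi\omega}
=\frac{w^3}{96\pi\omega^3}\,r\!\left(\frac{w}{\omega^2}\right),\qquad
r(x)=\frac{2\,(1+3\sqrt{1+x})}{(1+\sqrt{1+x})^3}. \tag{3.3}
$$

**Top quark.** Let $H=H_0+\beta m(x)$ be the Dirac Hamiltonian, with $H_0=-i\boldsymbol\alpha\cdot\nabla$. Each colour and each $\omega=\pi T,3\pi T,\dots$ contributes $-L_t$ to the action, where $L_t=\mathrm{Tr}\log(\omega^2+H^2)$. The only derivative operator of dimension four in $L_t$ is $-\int(\nabla m)^2/(4\pi\omega)$. Therefore

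$$
S_t=\frac1T\int d^3x\,V_t(m)-D_t,\qquad V_t=-12\,T\sum_\omega f_>(m^2),\qquad D_t=3\sum_\omega d_t(\omega), \tag{3.4}
$$

$$
d_t(\omega)=L_t-4L^{\rm loc}[m^2]+\frac1{4\pi\omega}\int d^3x\,(\nabla m)^2 . \tag{3.5}
$$

The functional $D_t$ is the sum of all derivative operators in the top-quark tower. We take as leading-order potential

$$
V=V^{[4]}+V_t. \tag{3.6}
$$

**Bosons.** In the background $R_\xi$ gauge with $\xi=1$, the mass matrix $W$ is block diagonal. It contains the Hessian of $V$, the entry $\partial_{\phi_s}V/\phi_s$ for the singlet pseudoscalar, and three blocks

$$
W_a=\begin{pmatrix}M_a^2\,\delta_{ij}&2\,\partial_iM_a\\ 2\,\partial_jM_a&M_a^2+\partial_{\phi_h}V/\phi_h\end{pmatrix},\qquad a=W^1,W^2,Z. \tag{3.7}
$$

These act on the spatial components of a vector and its Goldstone boson. The temporal component and the ghosts together contribute $-L[M_a^2]$. Thus $S_b$ is the sum of $L[W]-\sum_aL[M_a^2]$ over $\omega=2\pi nT$, $n\ge1$, with the terms of order $\omega$ and $1/\omega$ removed.

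Let $W_0$ denote $W$ without the entries $2\partial_iM_a$. We define $V_b$ and $D_b$ by

$$
S_b=\frac1T\int d^3x\,\big[V_b(\phi)-V_b(\phi_f)\big]+D_b,\qquad
V_b=T\sum_\omega\Big[\mathrm{tr}f_>(W_0)-\sum_af_>(M_a^2)\Big]. \tag{3.8}
$$

### 3.2 Gauge dependence

The potential $V$ depends only on $\Phi^\dagger\Phi$ and $|S|^2$, and is gauge invariant. By the Nielsen identity [13], the one-loop determinant is gauge independent on a stationary point of the action from which it is built; Ref. [14] shows this explicitly for bubbles. This is why we use $V$ rather than $V_0$ in $W$. The difference is of higher loop order.

A static background does not mix frequencies. The statement therefore holds for each $\omega$, and also after the two leading terms in $\omega$ are removed. Hence $S_b$ is gauge independent on a solution of $\nabla^2\phi=\partial V/\partial\phi$, although its split (3.8) is not.

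## 4 Bounds on the operator tower

### 4.1 Homogeneous backgrounds

Equations (3.3) and (3.4) give

$$
V_t=V_t^{[6]}\rho(z),\qquad V_t^{[6]}=-\frac{7\zeta(3)}{64\pi^4}\frac{m^6}{T^2},\qquad
\rho(z)=\frac{8}{7\zeta(3)}\sum_{n\ \rm odd}\frac{r(z/n^2)}{n^3}. \tag{4.1}
$$

Here $V_t^{[6]}$ is the top-quark term of Ref. [2], and sums over odd $n$ start at $n=1$. The function $\rho$ decreases from $\rho(0)=1$ to zero.

The branch point of the $n=1$ term limits the convergence of the series in $z$ to $z\le1$, as is well known [8, 15]. However, for $k\ge2$ the $k$-th derivative of $(1+x)^{3/2}$ has sign $(-1)^k$ and decreasing modulus on $x\ge0$. By Taylor's theorem, the truncations $V_t^{[2N]}$ at dimension $2N$ satisfy

$$
V_t^{[6]},\,V_t^{[10]},\ldots\;\le\;V_t\;\le\;V_t^{[4]}=0,\,V_t^{[8]},\ldots\qquad\text{for all }z\ge0. \tag{4.2}
$$

In each case the error is smaller than the first omitted term.

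### 4.2 Scalar determinants

Let $b_s$, $s\in[0,1]$, be a Brownian bridge in $\mathbb R^3$. Each component of $b_s-b_{s'}$ is Gaussian with variance $2u(1-u)$, where $u=|s-s'|$. We write $\mathbb E$ for the expectation over $b$ and $\langle\cdot\rangle$ for the average over $s$. With $W_s=W(x+\sqrt t\,b_s)$, the Feynman–Kac formula [16] gives

$$
L-L^{\rm loc}=\int_0^\infty\frac{dt}{t}\frac{e^{-t\omega^2}}{(4\pi t)^{3/2}}\int d^3x\;\mathbb E\,J,\qquad
J=\big\langle\mathrm{tr}\,e^{-tW_s}\big\rangle-\mathrm{tr}\,\mathcal P e^{-t\int_0^1W_s\,ds}. \tag{4.3}
$$

**Lemma.** *Let $W\ge-w_-$ with $0\le w_-<\omega^2$, and let*

$$
E=\frac{\int d^3x\,\mathrm{tr}(\nabla W)^2}{192\pi(\omega^2-w_-)^{3/2}}.
$$

*Then $-E\le L-L^{\rm loc}\le2E$. For a single field, $0\le L-L^{\rm loc}\le E$.*

The lower bound for a single field is the Golden–Thompson–Symanzik inequality [16].

*Proof.* Put $\bar W=\langle W_s\rangle$ and $\sigma^2=\langle\mathrm{tr}(W_s-\bar W)^2\rangle$. Replace $W_s$ by $\bar W+\eta(W_s-\bar W)$, with $0\le\eta\le1$.

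At $\eta=0$, both terms of $J$ equal $\mathrm{tr}\,e^{-t\bar W}$ and have vanishing first derivative. By Duhamel's formula and the Cauchy–Schwarz inequality, the second derivative of each is at most $t^2e^{tw_-}\sigma^2$ in modulus. The first term is convex in $\eta$, and for a single field the second is constant. Hence $J/(\tfrac12t^2e^{tw_-}\sigma^2)$ lies in $[-1,2]$, and in $[0,1]$ for a single field.

Now $\sigma^2$ is half the average of $\mathrm{tr}(W_s-W_{s'})^2$ over $s$ and $s'$, and the average of $u(1-u)$ is $1/6$. It follows that $\int d^3x\,\mathbb E\,\sigma^2\le\frac t6\int d^3x\,\mathrm{tr}(\nabla W)^2$. The integral over $t$ gives the claim. ∎

### 4.3 The top quark on an arbitrary bubble

The Lemma does not control the top quark for general profiles, because the potential in $H^2$ is not positive. Instead we use two different factorizations of $L_t$. We need the free propagator $G_0=(\omega^2-\nabla^2)^{-1}$ and the Fourier transform of its squared kernel,

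$$
B(p)=\frac{\arctan(p/2\omega)}{4\pi p},\qquad B(0)=\frac1{8\pi\omega},\qquad 0\le B(0)-B(p)\le\frac{p^2}{96\pi\omega^3}. \tag{4.4}
$$

We also define a smeared squared mass,

$$
\overline{m^2}=\frac8{7\zeta(3)}\sum_{n\ \rm odd}\frac1{n^3}\Big(1-\frac{\nabla^2}{(2\pi nT)^2}\Big)^{-1}m^2 . \tag{4.5}
$$

This is an average of $m^2$ with positive weight over distances of order $1/(2\pi T)$. It differs from $m^2$ by at most $\max|\nabla^2m^2|/(2\pi T)^2$.

**Theorem 1.** *For every profile $m\ge0$ and every temperature,*

$$
0\le D_t\le\frac{7\zeta(3)}{64\pi^4T^3}\int d^3x\Big[\big(2m^2+3\overline{m^2}\big)(\nabla m)^2+\tfrac12(\nabla^2m)^2\Big]. \tag{4.6}
$$

*Consequently,*

$$
-\frac{7\zeta(3)}{64\pi^4T^3}\int d^3x\Big[m^6+\big(2m^2+3\overline{m^2}\big)(\nabla m)^2+\tfrac12(\nabla^2m)^2\Big]\le S_t\le\frac1T\int d^3x\,V_t\le0. \tag{4.7}
$$

*Proof of $D_t\ge0$.* Let $R=(i\omega-H_0)^{-1}$. Since $\beta$ anticommutes with $H_0$, we have $\beta R\beta=-R^\dagger$, and

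$$
\frac{\det(\omega^2+H^2)}{\det(\omega^2+H_0^2)}=\det(1-R\beta m)\det(1+R\beta m)=\det(1+RmR^\dagger m). \tag{4.8}
$$

Only the term quadratic in $m$ needs a regulator. The higher terms converge absolutely, so for them (4.8) can be derived with a momentum cutoff that is then removed.

Because $m\ge0$, the operator $RmR^\dagger m$ has the same non-zero eigenvalues as

$$
X=(\sqrt m\,R\sqrt m)(\sqrt m\,R\sqrt m)^\dagger\ge0 .
$$

With $\chi(x)=x-\log(1+x)$ we obtain

$$
L_t=\mathrm{Tr}X-\mathrm{Tr}\,\chi(X),\qquad
\mathrm{Tr}X=-\frac\omega\pi\int d^3x\,m^2-2\int_pp^2B(p)\,|\hat m(p)|^2 , \tag{4.9}
$$

where $\int_p=\int d^3p/(2\pi)^3$. The second formula follows by writing the spinor trace as $4(\omega^2+k\cdot q)=2[(\omega^2+k^2)+(\omega^2+q^2)-(k-q)^2]$.

We now use two standard facts about compact operators [17]:

1. The eigenvalues and singular values obey the Weyl–Horn inequality $\prod_{j\le k}|\lambda_j(A_1A_2)|\le\prod_{j\le k}s_j(A_1)s_j(A_2)$ for all $k$.
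2. If two decreasing non-negative sequences obey $\prod_{j\le k}a_j\le\prod_{j\le k}a'_j$ for all $k$, then $\sum_j\chi(a_j)\le\sum_j\chi(a'_j)$, provided that $\chi(0)=0$ and $\chi(e^u)$ is increasing and convex in $u$.

Our $\chi$ has these properties. Take $A_1=Rm$ and $A_2=R^\dagger m$. Since $R^\dagger R=RR^\dagger=G_0\otimes1_4$, the squared singular values of both operators are the eigenvalues of $mG_0m$, each repeated four times. Hence

$$
\mathrm{Tr}\,\chi(X)\le4\,\mathrm{Tr}\,\chi(mG_0m)=-4L[m^2]-\frac\omega\pi\int d^3x\,m^2 .
$$

Inserting this into (4.9) and (3.5) gives

$$
d_t\ge4\,(L-L^{\rm loc})[m^2]+2\int_pp^2\,[B(0)-B(p)]\,|\hat m|^2\ge0, \tag{4.10}
$$

where the last step uses the Lemma and (4.4).

*Proof of the upper bound.* We separate the scalar and spin parts, as is done for gauge backgrounds in Ref. [18]:

$$
\omega^2+H^2=K+N,\qquad K=\omega^2-\nabla^2+m^2,\qquad N=-i\boldsymbol\alpha\beta\cdot\nabla m .
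$$

Let $Y=K^{-1/2}NK^{-1/2}$. Then $1+Y>0$, and $\beta Y\beta=-Y$, so the spectrum of $Y$ is symmetric about zero. Therefore

$$
L_t=4L[m^2]+\tfrac12\mathrm{Tr}\log(1-Y^2)\le4L[m^2]-\tfrac12\mathrm{Tr}Y^2. \tag{4.11}
$$

In terms of the kernel $G(x,y)$ of $K^{-1}$,

$$
\tfrac12\mathrm{Tr}Y^2=2\iint G(x,y)^2\,\nabla m(x)\cdot\nabla m(y). \tag{4.12}
$$

The Feynman–Kac formula gives $0\le G\le G_0$ pointwise. The resolvent identity then gives

$$
0\le G_0(x,y)^2-G(x,y)^2\le2\,G_0(x,y)\,(G_0m^2G_0)(x,y).
$$

This kernel is symmetric and non-negative, so for an upper bound we may replace $\nabla m(x)\cdot\nabla m(y)$ by $|\nabla m(x)|^2$. Using $G_0=e^{-\omega|x|}/(4\pi|x|)$ and $G_0*G_0=e^{-\omega|x|}/(8\pi\omega)$, we find

$$
\iint(G_0^2-G^2)\,\nabla m(x)\cdot\nabla m(y)\le\frac1{16\pi\omega^3}\int d^3x\,(\nabla m)^2\Big(1-\frac{\nabla^2}{4\omega^2}\Big)^{-1}m^2 .
$$

The Lemma gives $4(L-L^{\rm loc})[m^2]\le\int m^2(\nabla m)^2/(12\pi\omega^3)$. Together with (4.4), these estimates yield

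$$
d_t\le\frac1{24\pi\omega^3}\int d^3x\Big[2m^2(\nabla m)^2+3(\nabla m)^2\Big(1-\frac{\nabla^2}{4\omega^2}\Big)^{-1}m^2+\tfrac12(\nabla^2m)^2\Big].
$$

Summing over $\omega$ proves (4.6), and (4.7) follows from (4.2). ∎

**Sharpness.** For $\overline{m^2}\to m^2$, the left-hand side of (4.7) becomes the complete dimension-six action. Its coefficients $1:5:\frac12$ agree with the diagrammatic matching of Refs. [3, 5]. The smearing is a dimension-eight effect, so the prefactor of the bound cannot be reduced.

**Divergence of the series.** Theorem 1 holds although the operator series does not converge. By (4.4) and (4.9), the operators quadratic in $m$ form the series

$$
\sum_k\frac{(-1)^k}{2k+1}\int_pp^2\Big(\frac{p}{2\omega}\Big)^{2k}|\hat m|^2 ,
$$

up to normalization. For an exponentially decaying profile, $\hat m$ is analytic and cannot have compact support. The terms therefore grow faster than any geometric sequence, at every $T$.

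### 4.4 Error of the two-derivative action

The standard two-derivative approximation to $D_t$, with the full field dependence retained, is

$$
D_t^{(2)}=\frac1{2T}\int d^3x\,\delta Z\,(\nabla\phi_h)^2,\qquad
\delta Z=\frac{3y_t^2}{4\pi^2}\sum_{n\ \rm odd}\left[\frac1n-\frac1{\sqrt{n^2+z}}+\frac{z}{3(n^2+z)^{3/2}}\right], \tag{4.13}
$$

where $z=z(x)$. This is the type of truncation on which the EFTs of Ref. [10] are based. For orientation, $\delta Z\approx0.034\,y_t^2$ at $z=1$. In appendix A we prove the following bound on its error.

**Theorem 2.** *If $|\nabla m|\le\frac12(\pi T)^2$ everywhere, then*

$$
\big|D_t-D_t^{(2)}\big|\le\frac1{4\pi^4T^3}\int d^3x\left[(\nabla^2m)^2+\frac{7\,|\nabla m|^4}{(\pi T)^2}\right]. \tag{4.14}
$$

There is no condition on the size of $m$. The same constants apply in the exterior of the bubble, where the top quark is massless, and in the interior, where it may be much heavier than $\pi T$.

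### 4.5 Gauge bosons and scalars

Suppose that the eigenvalues of $W(x)$ lie in $[-w_-,w]$, with $0\le w_-\le w$ and $\Omega^2\equiv(2\pi T)^2-w_->0$. Then

$$
|D_b|\le\frac{\zeta(3)}{96\pi\,\Omega^3}\int d^3x\Big[\mathrm{tr}(\nabla W)^2+24\,w\sum_a(\nabla M_a)^2\Big]. \tag{4.15}
$$

To prove this, consider the $n$-th frequency, for which $\omega^2-w_-\ge n^2\Omega^2$. There are two contributions to $D_b$.

The first is $L-L^{\rm loc}$. By the Lemma, it lies in $[-E,2E]$ for $W$. The terms $-L[M_a^2]$ add a number in $[-E/3,0]$, because each $M_a^2$ occurs three times on the diagonal of $W$. The sum is at most $2E$ in modulus, which gives the first term of (4.15).

The second is $\int\mathrm{tr}[f_>(W)-f_>(W_0)]$. Reversing the sign of the Goldstone fields reverses $W-W_0$. Hence the term linear in $W-W_0$ vanishes, and all matrices between $W_0$ and $W$ have their spectrum in $[-w_-,w]$. On this interval $|f_>''|\le w/(16\pi n^3\Omega^3)$. Since $\mathrm{tr}(W-W_0)^2=8\sum_a(\nabla M_a)^2$, the second-order Taylor remainder gives the second term of (4.15). The sum over $n$ supplies $\zeta(3)$.

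## 5 Thermodynamics of the first-order phase transition

### 5.1 Critical temperature and transition strength

At dimension six, a bosonic degree of freedom of mass $M$ contributes $M^6/(84m^6)$ times the top-quark term, with the opposite sign. For vacuum masses and a singlet mass of 100 GeV, all bosons together amount to about 0.4% of the top-quark term. We therefore concentrate here on the top quark.

Let $F_h(T)$ be the minimum of the potential along $\phi_h$, taken over a field range that contains the electroweak minimum. Let $F_s(T)$ be the free energy of the singlet phase, which does not depend on $V_t$. Define $T_c=\sup\{T:F_h<F_s\}$. The pointwise inequalities (4.2) are inherited by $F_h$, and hence

$$
T_c^{[4]},\,T_c^{[8]},\ldots\;\le\;T_c\;\le\;T_c^{[6]},\,T_c^{[10]},\ldots \tag{5.1}
$$

Here $T_c$ is the result with the full $V_t$. The dimension-four EFT thus always underestimates $T_c$, and the dimension-six EFT always overestimates it.

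The strength $\alpha$ is the difference of $F-\frac T4\,dF/dT$ between the phases, divided by $g_*\pi^2T^4/30$. To first order in $V_t$ we have $\delta F_h=V_t(m(T),T)$, which is homogeneous of degree four in $m$ and $T$. Using $f_>'(w)=\omega(\sqrt{1+w/\omega^2}-1)^2/(8\pi)$, we find at fixed $T$

$$
\delta\alpha=\frac{315\,\zeta(3)}{64\,g_*}\,z^3\rho_\alpha(z)\Big(1-\frac{d\log m}{d\log T}\Big),\qquad
\rho_\alpha=\frac8{7\zeta(3)}\sum_{n\ \rm odd}\frac{4}{n^3\big(1+\sqrt{1+z/n^2}\big)^2}. \tag{5.2}
$$

The dimension-six truncation corresponds to $\rho_\alpha=1$. Both ratios are listed below.

| $z$ | 0.5 | 1 | 2 | 2.5 | 3.5 |
|---|---|---|---|---|---|
| $\rho$ | 0.856 | 0.756 | 0.624 | 0.577 | 0.505 |
| $\rho_\alpha$ | 0.817 | 0.700 | 0.555 | 0.506 | 0.433 |

Dimension six is closer to the full result than dimension four exactly when the relevant ratio exceeds $1/2$. For $\alpha$, this holds for all $z\le2.5$.

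Theorem 1 extends the criterion to bubbles. Let $P=-\int V_t^{[6]}/T>0$ and $z_{\max}=\max z(x)$. Equation (4.7) gives $-S_t\ge\rho(z_{\max})P$, and hence

$$
|S_t+P|<|S_t|\qquad\text{for every profile with }z_{\max}\le3.5 . \tag{5.3}
$$

This answers the question raised in Ref. [2]. The top-quark operator included there brings the action closer to the full one-loop result, whatever the shape of the bubble, as long as $m\le1.87\,\pi T$. The threshold is nearly optimal, since $\rho(3.6)<1/2$.

If $m\le172.5$ GeV, the condition (5.3) holds for all $T\ge30$ GeV, and the criterion for $\alpha$ holds for all $T\ge35$ GeV. At $m=172.5$ GeV, the series already ceases to converge below 55 GeV.

### 5.2 Nucleation thermodynamics

Let $\phi_B$ be the $O(3)$-symmetric bounce of the potential (3.6), and let $S_0$ be its action. As usual, the remaining one-loop terms are evaluated on this solution, so that $S_B=S[\phi_B]$. The part of $S_B$ given by explicit radial integrals is

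$$
S_1=S_0+\frac1T\int d^3x\Big[V_b(\phi_B)-V_b(\phi_f)-\tfrac12\,\delta Z\,(\nabla\phi_{h,B})^2\Big]. \tag{5.4}
$$

Equations (4.14) and (4.15) bound $S_B-S_1$ in terms of the profile. The equation of motion turns this into a bound relative to $S_0$, in three steps.

1. Stationarity under dilations gives $\int(\nabla\phi)^2=3TS_0$.
2. Let the Hessian of $V$ be at least $-\kappa^2$ along the bounce. Then $\int(\nabla^2\phi)^2=-\int\nabla\phi_i\cdot V_{ij}\nabla\phi_j\le3\kappa^2TS_0$.
3. The quantity $\frac12\phi'^2-V$ decreases with the radius. Hence $|\nabla m|^2\le y_t^2U$, where $U=\max V(\phi_B)-V(\phi_B(0))$.

Finally, choose $\Lambda$ such that $\mathrm{tr}(\nabla W_0)^2\le\Lambda^2(\nabla\phi)^2$ along the bounce. We use $\mathrm{tr}(\nabla W)^2=\mathrm{tr}(\nabla W_0)^2+8\sum_a(\partial_i\partial_jM_a)^2$ and $\int(\partial_i\partial_jM_a)^2=\int(\nabla^2M_a)^2$. If $y_t^2U\le(\pi T)^4/4$ and $\Omega^2>0$, we obtain

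$$
\boxed{\;|S_B-S_1|\le(\epsilon_t+\epsilon_b)\,S_0\;} \tag{5.5}
$$

with

$$
\epsilon_t=\frac{3y_t^2}{8\pi^2}\left[\frac{\kappa^2}{(\pi T)^2}+\frac{7y_t^2U}{(\pi T)^4}\right],\qquad
\epsilon_b=\frac{\zeta(3)\,T}{32\pi\,\Omega^3}\Big[\Lambda^2+2(3g^2+g'^2)(\kappa^2+3w)\Big]. \tag{5.6}
$$

This interval contains the gauge-independent sum of all one-loop operators, of every dimension and with any number of derivatives. Evaluating it requires only a standard two-field bounce.

To illustrate its size, take a singlet mass of 100 GeV, $\lambda_s=1$, $\lambda_{hs}=1.2$ and $T=60$ GeV. The stationary points of the potential with leading-order thermal masses suggest

$$
U\approx3\times10^7\ \mathrm{GeV}^4,\qquad\kappa^2\approx T^2,\qquad w\approx5T^2,\qquad\Lambda^2\approx40T^2 .
$$

With $y_t=1$, these inputs give $\epsilon_t\approx1.0\%$ and $\epsilon_b\approx0.4\%$. The inputs are estimates. A strict bound at a given parameter point requires their extrema along the actual profile.

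### 5.3 Implications for gravitational waves

For a fixed prefactor, expansion rate and wall velocity, the conditions defining the nucleation and percolation temperatures are monotonic in the nucleation rate. Both temperatures therefore lie between the values obtained from $S_1\pm(\epsilon_t+\epsilon_b)S_0$. Linearizing in $T$ gives

$$
\frac{|\delta T|}{T}\lesssim\frac{(\epsilon_t+\epsilon_b)\,S_0}{\beta/H},
$$

where $\beta/H=T\,dS_B/dT$. For $S_0\approx140$ and the inputs above, this is about $2/(\beta/H)$.

The strength $\alpha$ involves only homogeneous phases, where the tower is summed exactly. Equation (5.2) shows that the enhancement of $\alpha$ found in Ref. [2] has the right sign but is too large at first order. At $z=1$, for example, 70% of it survives.

The GW spectrum also depends on $\beta/H$. Equation (5.5) does not bound the temperature derivative of the remainder, so we do not claim a strict interval for the GW amplitude.

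## 6 Summary and conclusions

We have bounded the complete one-loop tower of higher-dimensional operators in the dimensionally reduced cxSM, on homogeneous backgrounds and on bubbles.

Convergence turns out to be the wrong criterion for the usefulness of this expansion. The series diverges on every bubble, yet the top-quark tower has a definite sign and is bounded by its smeared dimension-six term. The dimension-six potential is a genuine improvement up to $m_t=1.87\,\pi T$.

After the field dependence is resummed, the error of the two-derivative action obeys the mass-independent bound (4.14). Together with the bosonic estimate, this replaces the unquantified truncation uncertainty of the bounce action by the explicit interval (5.5), which is at the percent level for typical inputs. Theorems 1 and 2 do not use the scalar potential. They apply unchanged to any model in which a Dirac fermion has a real, non-negative mass that vanishes in the false vacuum.

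Our bounds do not cover hard contributions at two or more loops, or zero-mode loops containing higher-dimensional vertices. These must still be computed or estimated separately [4, 7, 9]. A corresponding bound on $\beta/H$ is left open.

## Appendix A: Proof of Theorem 2

Define

$$
A_2=\int d^3x\,(\nabla^2m)^2,\qquad A_4=\int d^3x\,|\nabla m|^4 .
$$

By (3.5) and (4.11),

$$
d_t=4\,(L-L^{\rm loc})[m^2]+\frac1{4\pi\omega}\int d^3x\,(\nabla m)^2-\tfrac12\mathrm{Tr}Y^2+\tfrac12\mathrm{Tr}\big[\log(1-Y^2)+Y^2\big]. \tag{A.1}
$$

In the heat-kernel estimates we set $t=1$ by rescaling $m$ and $x$. Restoring $t$ multiplies $A_2$ by $t^3$ and $A_4$ by $t^4$.

### A.1 Moments

Write

$$
m_s=m(x+b_s),\qquad\delta_s=m_s-m(x),\qquad l_s=b_s\cdot\nabla m(x),\qquad e_s=\delta_s-l_s,
$$

and define $\|h\|_p^p=\int d^3x\,\mathbb E\langle|h_s|^p\rangle$. The average of $u^2(1-u)^2$ is $1/30$, both for $u=s$ and for $u=|s-s'|$. We use $\int|m(x+b)-m(x)|^4\le\int|b\cdot\nabla m|^4$, and in Fourier space $|e^{iy}-1-iy|\le y^2/2$. This gives

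$$
\|\delta\|_4^4\le\tfrac25A_4,\qquad\|l\|_4^4\le\tfrac25A_4,\qquad\|e\|_2^2\le\tfrac1{10}A_2 . \tag{A.2}
$$

The same bounds hold for the centred quantities $\tilde\delta=\delta-\langle\delta\rangle$, $\tilde l$ and $\tilde e$. For the first two, apply Jensen's inequality to the average of $\delta_s-\delta_{s'}$ or $l_s-l_{s'}$ over $s'$.

We also need one fact about Gaussians. In any real Hilbert space, $e^{-|y+\eta\delta|^2}=c\,e^{-|\delta|^2(\eta-\eta_0)^2}$ with $c\le1$. Its second and fourth derivatives in $\eta$ are therefore bounded by $2|\delta|^2$ and $12|\delta|^4$, independently of $y$. This is the origin of the uniformity in $m$.

### A.2 Scalar part

Put $a=e^{-m^2/2}$ and $a_s=a(x+b_s)$. The function $J$ of (4.3) splits as

$$
J=2\big(\langle a_s^2\rangle-\langle a_s\rangle^2\big)+Q,\qquad Q=2\langle a_s\rangle^2-\langle a_s^2\rangle-e^{-\langle m_s^2\rangle}. \tag{A.3}
$$

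The first term can be integrated exactly:

$$
\int d^3x\,\mathbb E\,2\big(\langle a_s^2\rangle-\langle a_s\rangle^2\big)=2\int_p\big|\widehat{a-1}\big|^2\int_0^1du\,\big(1-e^{-u(1-u)p^2}\big).
$$

It differs from $\frac13\int(\nabla a)^2=\frac13\int m^2e^{-m^2}(\nabla m)^2$ by at most $\frac1{30}\int(\nabla^2a)^2$. Since $|da/dm|\le e^{-1/2}$ and $|d^2a/dm^2|\le1$, this difference is at most

$$
\frac{1+1/e}{30}\,(A_2+A_4)\le0.046\,(A_2+A_4).
$$

For $Q$, put $v_s=m_s^2-\langle m_s^2\rangle$. Then

$$
Q=e^{-\langle m_s^2\rangle}\Big[2\langle e^{-v/2}\rangle^2-\langle e^{-v}\rangle-1\Big]=e^{-\langle m_s^2\rangle}\Big[\tfrac1{12}\langle v^3\rangle+O(v^4)\Big].
$$

Since $v=2m\tilde\delta+O(\delta^2)$, the Taylor expansion of $Q$ in $\delta$ is

$$
Q=\tfrac23\,m^3e^{-m^2}\langle\tilde\delta^3\rangle+Q_4,\qquad|Q_4|\le\frac{(2+1+1)\cdot12}{24}\langle\delta^4\rangle=2\langle\delta^4\rangle .
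$$

The bound on $Q_4$ holds because each of the three terms of $Q$ is an average of Gaussians, on $\mathbb R^2$, $\mathbb R$ and $L^2[0,1]$ respectively. By (A.2), $Q_4$ contributes at most $0.8A_4$.

The symmetry $b\to-b$ gives $\mathbb E\langle\tilde l^3\rangle=0$. We may therefore replace $\tilde\delta^3$ by $\tilde\delta^3-\tilde l^3=\tilde e\,(\tilde\delta^2+\tilde\delta\tilde l+\tilde l^2)$. Using $\frac23|m|^3e^{-m^2}\le0.274$ and Hölder's inequality, the cubic term contributes at most

$$
0.274\cdot3\sqrt{A_2/10}\,\sqrt{2A_4/5}\le0.083\,(A_2+A_4).
$$

Altogether,

$$
\Big|\int d^3x\,\Big[\mathbb E\,J-\tfrac13m^2e^{-m^2}(\nabla m)^2\Big]\Big|\le0.13\,A_2+0.93\,A_4 . \tag{A.4}
$$

### A.3 Spin part

We rewrite (4.12) as

$$
\tfrac12\mathrm{Tr}Y^2=2\int d^3x\,(\nabla m)^2K^{-2}(x,x)-\iint G^2\,|\nabla m(x)-\nabla m(y)|^2 . \tag{A.5}
$$

By $G\le G_0$ and (4.4), the double integral lies between $0$ and $A_2/(48\pi\omega^3)$.

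For the first term we use

$$
K^{-2}(x,x)=\int_0^\infty dt\,t\,\frac{e^{-t\omega^2}}{(4\pi t)^{3/2}}\,\mathbb E\,e^{-t\langle m_s^2\rangle}.
$$

At $t=1$, the difference $e^{-\langle m_s^2\rangle}-e^{-m^2}$ equals $-2me^{-m^2}\langle\delta\rangle$, up to a remainder of modulus at most $\langle\delta^2\rangle$. Moreover, $\mathbb E\langle\delta\rangle=\mathbb E\langle e\rangle$ and $2|m|e^{-m^2}\le0.858$. The Cauchy–Schwarz inequality and (A.2) give

$$
\int d^3x\,(\nabla m)^2\,\big|\mathbb E\,e^{-\langle m_s^2\rangle}-e^{-m^2}\big|\le0.272\sqrt{A_2A_4}+0.633\,A_4\le0.14\,A_2+0.77\,A_4 . \tag{A.6}
$$

It remains to bound the last term of (A.1). The hypothesis of the theorem gives $\|Y\|\le\max|\nabla m|/\omega^2\le1/2$, so this term lies between $-\frac13\mathrm{Tr}Y^4$ and $0$. Using $G\le G_0$ and the inequality of arithmetic and geometric means for the four factors $|\nabla m|$,

$$
\tfrac13\mathrm{Tr}Y^4\le\tfrac43A_4\int_p\frac1{(p^2+\omega^2)^4}=\frac{A_4}{48\pi\omega^5}. \tag{A.7}
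$$

### A.4 Sum of the contributions

With the measure of (4.3), the integrals of $t^2$, $t^3$ and $t^4$ are $1/(8\pi\omega)$, $1/(16\pi\omega^3)$ and $3/(32\pi\omega^5)$. The leading terms in (A.4) and (A.6) therefore give

$$
d_t^{(2)}=\frac1{4\pi}\int d^3x\,(\nabla m)^2\left[\frac1\omega-\frac1{\sqrt{\omega^2+m^2}}+\frac{m^2}{3(\omega^2+m^2)^{3/2}}\right],
$$

and $3\sum_\omega d_t^{(2)}$ is (4.13).

The errors (A.4) and (A.6) enter $d_t$ with weights 4 and 2, and together contribute $0.80\,A_2t^3+5.26\,A_4t^4$ to the integrand. Adding the double integral of (A.5) and the term (A.7), we obtain

$$
\big|d_t-d_t^{(2)}\big|\le\frac1{4\pi\omega^3}\Big[\big(0.2+\tfrac1{12}\big)A_2+\big(1.98+\tfrac1{12}\big)\frac{A_4}{\omega^2}\Big]\le\frac{0.3}{4\pi\omega^3}\Big[A_2+\frac{7A_4}{(\pi T)^2}\Big].
$$

Summing over colours and frequencies, and using $0.9\cdot7\zeta(3)/8<1$, proves (4.14). ∎
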